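\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathscr{P}}

\begin{document}

\title{\Large\bf Generalized Dyson Brownian motion, McKean--Vlasov equation and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\begin{center}{\bf Abstract}\end{center}
We give an elementary proof of the theorem of Li, Li and Xie on the large $N$ limit of Dyson Brownian motion with an external potential $V$. We extend the distribution functions of two weak solutions of the McKean--Vlasov equation harmonically to the upper half-plane and examine the point where their difference is largest. This shows that the Kolmogorov distance between the solutions cannot increase. Uniqueness and the law of large numbers follow for every $C^2$ potential with $-xV'(x)\le\gamma(1+x^2)$, with no assumption on moments, densities or convexity. When $V''$ is bounded below, the Wasserstein contraction and the longtime estimates are then inherited from an ordinary differential equation. Neither Otto's calculus nor viscosity solutions are used.
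\end{minipage}
\end{center}

\noindent{\bf Key words and phrases:} Generalized Dyson Brownian motion, McKean--Vlasov equation, Poisson kernel, Kolmogorov distance, Wasserstein distance, free entropy.

\section{Introduction}

\subsection{Background}

Let $V\in C^2(\R)$, $\beta\in[1,\infty]$ and $\Delta_N=\{x\in\R^N:x_1<\dots<x_N\}$. The generalized Dyson Brownian motion (GDBM) is the $\Delta_N$-valued solution of
\begin{equation}\label{SDE}
d\lambda^i=\sqrt{\frac{2}{\beta N}}\,dW^i+\frac1N\sum_{j\ne i}\frac{dt}{\lambda^i-\lambda^j}-\frac12V'(\lambda^i)\,dt,\qquad i=1,\dots,N,
\end{equation}
where the $W^i$ are independent Brownian motions. For $\beta=\infty$ this is an ordinary differential equation. For $V=0$ and $\beta=1,2,4$ it is Dyson's equation \cite{Dy} for the eigenvalues of a matrix Brownian motion.

Let $L_N(t)=\frac1N\sum_i\delta_{\lambda^i(t)}$, an element of the space $\PP(\R)$ of probability measures with the weak topology. Its large $N$ limit is described by the McKean--Vlasov equation
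\begin{equation}\label{MV}
\langle\mu_t,f\rangle=\langle\mu_0,f\rangle+\int_0^t\mathcal A(\mu_s,f)\,ds,
\end{equation}
where $\langle\mu,f\rangle=\int f\,d\mu$ and
$$
\mathcal A(\mu,f)=\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,\mu(dx)\mu(dy)-\frac12\langle\mu,V'f'\rangle .
$$
The quotient is $f''(x)$ on the diagonal. It is continuous and bounded by $\|f''\|_\infty$. A {\it weak solution} is a continuous path in $\PP(\R)$ that satisfies (\ref{MV}) for all $f\in C_c^2(\R)$.

When $\mu_t$ has a density $\rho_t\in L^2$, symmetrization shows that the first term of $\mathcal A$ equals $\int f'\rho_t\,H\rho_t\,dx$, where $H\rho(x)={\rm P.V.}\int\frac{\rho(y)}{x-y}dy$. Then (\ref{MV}) is the weak form of the free Fokker--Planck equation of Biane and Speicher \cite{BS},
$$
\partial_t\rho=\partial_x\big(\rho\,(\tfrac12V'-H\rho)\big).
$$

\subsection{Motivation}

Compactness of $L_N$ is routine, and the difficulty in the law of large numbers is the uniqueness of weak solutions. For quadratic $V$ this was proved by Chan \cite{Ch}, Rogers and Shi \cite{RS} and C\'epa and L\'epingle \cite{CL}, using closed equations for the moments or for the Stieltjes transform. The Fourier method of Cabanal-Duvillard and Guionnet \cite{CG} and Fontbona \cite{Fo} allows certain bounded perturbations of a linear drift. Li, Li and Xie \cite{LLX,LLX2} treat $V''\ge K$. They regard (\ref{MV}) as the gradient flow of Voiculescu's free entropy and differentiate the Wasserstein distance by Otto's calculus, a computation made at the level of densities.

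Later work characterizes the limit in other ways. Berman and \"Onnheim \cite{BO} use the metric theory of gradient flows. Guillin, Le Bris and Monmarch\'e \cite{GLM} show that $L_N$ is a Cauchy sequence in the Wasserstein distance, with a rate, for Lipschitz $V'$ and data with second moments. Bertucci, Debbah, Lasry and Lions \cite{BDLL,BLL} observe that the equation for the distribution function has a comparison principle, and develop a theory of viscosity solutions for it. To deduce uniqueness for (\ref{MV}) from any of these, one must still show that an arbitrary weak solution belongs to the class considered. The purpose of this paper is to compare two weak solutions directly.

\subsection{Harmonic extension and the maximum principle}

Let $F_\mu(x)=\mu((-\infty,x])$, and let $P_y(x)=\frac1\pi\frac{y}{x^2+y^2}$ be the Poisson kernel. However rough a weak solution is, the function $u(t,x,y)=(P_y*F_{\mu_t})(x)$ is smooth in $(x,y)$, and (\ref{MV}) says that
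\begin{equation}\label{HJ}
u_t=\pi\,u_xu_y+\frac12\int P_y(x-s)V'(s)\,\mu_t(ds).
\end{equation}
The singular interaction has become a product of first derivatives. At a point where the difference of two such functions is maximal in $x$, this product has the favourable sign. The term containing $V'$ is handled by one integration by parts.

Several ideas here come from earlier work. Equation (\ref{HJ}) is the imaginary part of a primitive of the usual equation for the Stieltjes transform \cite{RS,LLX}. Comparing distribution functions at a touching point is the idea of \cite{BDLL}. Cutting off $V'$ and subtracting its value at the base point is familiar from the method of characteristics; see Huang and Landon \cite{HL}. For $V=0$, inequality (\ref{Kol}) below is a case of the contraction property of free convolution due to Bercovici and Voiculescu \cite{BV}. Our contribution is the argument of Section \ref{sec:max}, which applies the maximum principle to (\ref{HJ}) for arbitrary weak solutions and general $V$.

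\subsection{Main results}

Throughout the paper, $V\in C^2(\R)$ and, for some $\gamma>0$,
\begin{equation}\label{cond}
-xV'(x)\le\gamma(1+x^2),\qquad x\in\R .
\end{equation}
This holds automatically if $V''$ is bounded below. We write $W_p$ for the Wasserstein distance, which may be infinite. The three theorems below correspond to Theorems 1.2, 1.3 and 1.4 of \cite{LLX}. The second is the main one.

\begin{theorem}\label{T1}
For each initial point in $\Delta_N$, equation (\ref{SDE}) has a unique strong solution, which stays in $\Delta_N$ for all time.
\end{theorem}

\begin{theorem}\label{T2}
(i) Suppose that $L_N(0)\to\mu_0$ in $\PP(\R)$. Almost surely, for every $T$, the sequence $(L_N)$ is relatively compact in $C([0,T],\PP(\R))$, and its limit points are weak solutions starting from $\mu_0$.

(ii) Any two weak solutions satisfy
\begin{equation}\label{Kol}
\|F_{\mu_t}-F_{\nu_t}\|_\infty\le\|F_{\mu_0}-F_{\nu_0}\|_\infty .
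\end{equation}
Hence exactly one weak solution starts from each $\mu_0\in\PP(\R)$. If $V''\ge K$ for some $K\in\R$, then for $1<p<\infty$,
\begin{equation}\label{Wp}
W_p(\mu_t,\nu_t)\le e^{-Kt/2}\,W_p(\mu_0,\nu_0).
\end{equation}

(iii) In the setting of (i), $L_N$ converges almost surely in $C([0,T],\PP(\R))$ to the weak solution starting from $\mu_0$. In particular, the laws of the $L_N$ are tight.
\end{theorem}

For the longtime behaviour we also assume that, after adding a constant to $V$,
\begin{equation}\label{grow}
V(x)\ge(1+\delta)\log(1+x^2)\qquad\text{for some }\delta>0 .
\end{equation}
It is classical that the free entropy
$$
\Sigma_V(\mu)=\langle\mu,V\rangle-\iint\log|x-y|\,\mu(dx)\mu(dy)
$$
then has a finite minimum, attained at a unique measure $\mu_V$. The support of $\mu_V$ is compact, and it is an interval if $V$ is convex \cite[Theorems I.1.3 and IV.1.10]{ST}. Put $\Sigma_V(\mu|\mu_V)=\Sigma_V(\mu)-\Sigma_V(\mu_V)$.

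\begin{theorem}\label{T3}
Assume (\ref{grow}), and let $\mu_t$ be a weak solution.

(i) If $V$ is convex and $\mu_0$ has a finite second moment, then $W_2(\mu_t,\mu_V)\to0$ as $t\to\infty$.

(ii) If $V''\ge K$ for some $K\in\R$, then
$$
\Sigma_V(\mu_t|\mu_V)\le e^{-Kt}\Sigma_V(\mu_0|\mu_V),\qquad W_2(\mu_t,\mu_V)\le e^{-Kt/2}W_2(\mu_0,\mu_V).
$$

(iii) If $V$ is convex and $V''\ge K>0$ outside some interval $[-r,r]$, then there is $C=C(V)>0$ such that
$$
W_2^2(\mu_t,\mu_V)\le C^{-1}e^{-Ct}\,\Sigma_V(\mu_0|\mu_V).
$$
\end{theorem}

\subsection{Remarks}

\begin{remark}\rm
The exponents printed in \cite{LLX} are twice those in (\ref{Wp}) and Theorem \ref{T3} (ii). For $K\le0$ our bounds imply the printed ones. For $K>0$ the printed ones are false for (\ref{MV}), and ours are sharp. Indeed, let $V(x)=Kx^2/2$ and let $\mu_t$ be $\mu_V$ translated by $e^{-Kt/2}$. This is a weak solution, with $W_2(\mu_t,\mu_V)=e^{-Kt/2}$ and $\Sigma_V(\mu_t|\mu_V)=\frac K2e^{-Kt}$. The discrepancy is one of normalization: Section 4 of \cite{LLX} works with the equation run at double speed.
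\end{remark}

\begin{remark}\rm
In \cite{LLX} the test functions are taken in $C_b^2$, although $\langle\mu_t,V'f'\rangle$ need not exist for such $f$. Every solution in that sense is a weak solution in ours. Conversely, by Lemma \ref{test}, our solutions satisfy (\ref{MV}) for every $f\in C_b^2$ for which its right side is defined. As in \cite{LLX}, the passage to the Fokker--Planck form presupposes a density.
\end{remark}

\begin{remark}\rm
Theorem \ref{T2} does not need (\ref{grow}) or the bound on logarithmic moments assumed in \cite{LLX}. Uniqueness and convergence do not need $V''\ge K$ either, so they hold, for example, for $V(x)=x^4+\sin(x^3)$. For the longtime behaviour with a double-well potential, which we do not discuss, see \cite{DGM}.
\end{remark}

The paper is arranged as follows. Section 2 proves Theorem \ref{T1} and Section 3 proves Theorem \ref{T2} (i), by streamlined versions of the arguments in \cite{RS,AGZ,LLX}. Section 4 contains the maximum principle and completes the proof of Theorem \ref{T2}. Section 5 proves Theorem \ref{T3}.

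\section{Generalized Dyson Brownian motion}

\subsection{Proof of Theorem \ref{T1}}

The drift is locally Lipschitz on $\Delta_N$, so there is a unique strong solution up to a lifetime $\zeta$. Let $U(x)=-\sum_{i<j}\log(x_j-x_i)$. The generator is
$$
\mathscr L=\frac1{\beta N}\Delta-\frac1N\nabla U\cdot\nabla-\frac12\sum_iV'(x_i)\partial_i .
$$
We have $|\nabla U|^2=\sum_{i\ne j}(x_i-x_j)^{-2}=\Delta U$, because the cross terms cancel in triples:
$$
\frac1{(a-b)(a-c)}+\frac1{(b-a)(b-c)}+\frac1{(c-a)(c-b)}=0 .
$$
Using $\beta\ge1$ and (\ref{cond}), we obtain
$$
\mathscr LU\le\frac12\sum_{i<j}\frac{V'(x_j)-V'(x_i)}{x_j-x_i},\qquad
\mathscr L|x|^2=\frac2\beta+N-1-\sum_ix_iV'(x_i)\le C(1+|x|^2).
$$

Let $\tau$ be the exit time from $\{|x|<R,\ U<n\}$, a relatively compact subset of $\Delta_N$. On $\{|x|\le R\}$, the function $U$ is bounded below and $\mathscr LU$ is bounded above. It\^o's formula and Gronwall's lemma therefore give $\mathbb E|\lambda(t\wedge\tau)|^2\le C_t$ and $\mathbb E\,U^+(\lambda(t\wedge\tau))\le C_{t,R}$. By Markov's inequality,
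$$
\mathbb P(\zeta\le t)\le\mathbb P(\tau\le t)\le C_t/R^2+C_{t,R}/n .
$$
Let $n\to\infty$ and then $R\to\infty$. \hfill$\square$

\subsection{It\^o's calculus}

For $f\in C_b^2(\R)$, It\^o's formula and symmetrization in $i,j$ give
\begin{equation}\label{Ito}
\langle L_N(t),f\rangle=\langle L_N(0),f\rangle+\int_0^t\mathcal A(L_N(s),f)\,ds+\mathcal E_N^f(t),
\end{equation}
where
$$
\mathcal E_N^f(t)=\frac1N\Big(\frac1\beta-\frac12\Big)\int_0^t\langle L_N(s),f''\rangle\,ds+\sqrt{\frac{2}{\beta N^3}}\sum_i\int_0^tf'(\lambda^i)\,dW^i .
$$
By Doob's inequality, $\mathbb E\sup_{t\le T}|\mathcal E_N^f(t)|^2=O(N^{-2})$. This is summable in $N$, so
\begin{equation}\label{err}
\sup_{t\le T}|\mathcal E_N^f(t)|\to0\qquad\text{almost surely}.
\end{equation}

\section{McKean--Vlasov limit as $N\to\infty$}

\subsection{Proof of Theorem \ref{T2} (i)}

Choose $f_1,f_2,\ldots\in C_c^2$ such that every $f\in C_c^2$ is a $C^2$-limit of functions $f_j$ supported in a common compact set. Let $\phi_R(x)=x^2/(R^2+x^2)$ for $R\in\mathbb N$. We work on the event, of probability one, where (\ref{err}) holds for all $f_j$, all $\phi_R$ and all $T$.

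We have $|\phi_R''|\le2R^{-2}$, and (\ref{cond}) gives $-\frac12V'\phi_R'\le\gamma(\phi_R+R^{-2})$. By (\ref{Ito}) and Gronwall's lemma,
$$
\limsup_{N\to\infty}\ \sup_{t\le T}\,\langle L_N(t),\phi_R\rangle\le e^{\gamma T}\big(\langle\mu_0,\phi_R\rangle+(1+\gamma)TR^{-2}\big).
$$
The right side tends to $0$ as $R\to\infty$, and $\phi_R\ge\frac12$ outside $[-R,R]$. Hence all the measures $L_N(t)$, $t\le T$, lie in one compact subset of $\PP(\R)$.

Each $\mathcal A(\cdot,f_j)$ is bounded and continuous on $\PP(\R)$. Boundedness and (\ref{Ito}) show that the functions $t\mapsto\langle L_N(t),f_j\rangle$, $N\ge1$, are equicontinuous. Since the $f_j$ generate the weak topology, the Arzel\`a--Ascoli theorem gives relative compactness. Continuity lets us pass to the limit in (\ref{Ito}). Thus every limit point satisfies (\ref{MV}) for all $f_j$, and so for all $f\in C_c^2$. \hfill$\square$

\subsection{Bounded test functions}

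Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_R(x)=\chi(x/R)$ for $R\ge1$.

\begin{lemma}\label{test}
Let $\mu$ be a weak solution on $[0,T]$ and let $\bar\mu=\int_0^T\mu_t\,dt$. Then (\ref{MV}) holds for every $f\in C_b^2$ with $V'f'\in L^1(\bar\mu)$. Moreover, $V'/(1+x^2)\in L^1(\bar\mu)$.
\end{lemma}

\noindent{\it Proof.} Testing (\ref{MV}) with $\chi_R$ shows that $\int V'\chi_R'\,d\bar\mu\to0$ as $R\to\infty$. By (\ref{cond}),
$$
V'\chi_R'=(-xV')(-\chi_R'/x)\le C\,{\bf 1}_{\{|x|\ge R\}},
$$
so the integral of the positive part also tends to $0$. Hence $\int|V'\chi_R'|\,d\bar\mu\to0$.

Now let $f\in C_b^2$ and test (\ref{MV}) with $f\chi_R$. The term containing $fV'\chi_R'$ tends to $0$. By bounded convergence, all other terms converge to the corresponding terms for $f$, except possibly $\int_0^t\langle\mu_s,\chi_RV'f'\rangle\,ds$. This last term therefore has a finite limit. If $V'f'\in L^1(\bar\mu)$, dominated convergence identifies the limit and proves the first claim. For $f=-(1+x^2)^{-1/2}$ we have $V'f'=xV'(1+x^2)^{-3/2}\ge-\gamma$, so $V'f'\in L^1(\bar\mu)$ by Fatou's lemma. This gives the second claim. \hfill$\square$

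\section{McKean--Vlasov equation and the maximum principle}\label{sec:max}

\subsection{Comparison of weak solutions}

\begin{proposition}\label{key}
Let $\mu$ and $\nu$ be weak solutions on $[0,T]$. Put $D_t=F_{\mu_t}-F_{\nu_t}$ and $M(t)=\sup_xD_t(x)$. Then $M(t)\le M(0)$.
\end{proposition}

\noindent{\it Proof.} For $0<y\le1$ let
$$
u=P_y*F_{\mu_t},\qquad v=P_y*F_{\nu_t},\qquad w=u-v,\qquad M_y(t)=\sup_xw(t,x,y).
$$
Clearly $M_y(t)\le M(t)$. As $y\downarrow0$, $w\to D_t$ at the continuity points of $D_t$. These are dense and $D_t$ is right-continuous, so $M_y(t)\to M(t)$.

\medskip
{\bf (1)} {\it The equation.} Put $z=x+iy$. We have $u=\langle\mu_t,f\rangle$ with $f(s)=\frac12+\frac1\pi\arctan\frac{x-s}{y}$, and
$$
f'(s)=-P_y(x-s)=\frac1\pi\,{\rm Im}\frac1{z-s},\qquad
\frac{f'(s)-f'(r)}{s-r}=\frac1\pi\,{\rm Im}\frac1{(z-s)(z-r)} .
$$
Since $G=\int\frac{\mu_t(ds)}{z-s}=-\pi(u_y+iu_x)$, the first term of $\mathcal A(\mu_t,f)$ is $\frac1{2\pi}{\rm Im}\,G^2=\pi u_xu_y$. By Lemma \ref{test}, $f$ is an admissible test function. So $u$, and likewise $v$, satisfies (\ref{HJ}) in time-integrated form.

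\medskip
{\bf (2)} {\it Localization.} Fix $\eta>M(0)$, and note that $M(0)\ge0$. The measures $P_y*\mu_t$ and $P_y*\nu_t$, for $t\le T$ and $y\le1$, form a tight family. Hence there is $R$, independent of $t$ and $y$, such that $w\le\eta$ for $|x|\ge R$. Let $b=\chi_{R+1}V'$ and $L=\|b'\|_\infty$.

For $|x|\le R$ and $|s|\ge R+1$ we have $P_y(x-s)\le C_R\,y/(1+s^2)$. By step (1) and Lemma \ref{test}, there is a function $a\in L^1(0,T)$, independent of $x$ and $y$, such that for $|x|\le R$ and $t'<t$,
\begin{equation}\label{loc}
\Big|w(t,x,y)-w(t',x,y)-\int_{t'}^tg(\tau,x,y)\,d\tau\Big|\le y\int_{t'}^ta(\tau)\,d\tau,
\end{equation}
where
$$
g=\pi(u_xu_y-v_xv_y)+\frac12\int P_y(x-s)\,b(s)\,(\mu_t-\nu_t)(ds).
$$
For fixed $y$, the function $g$ is bounded and is continuous in $t$.

\medskip
{\bf (3)} {\it At a maximum point.} Suppose that $w(t,x,y)=M_y(t)$. We claim that
\begin{equation}\label{atmax}
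g(t,x,y)\le\tfrac32L\,\big(M(t)-M_y(t)\big).
\end{equation}
At this point $w_x=0$. Also $w_y\le0$, because $w(t,\cdot,y+h)=P_h*w(t,\cdot,y)\le M_y(t)$ for $h>0$. Since $u_x=v_x\ge0$, the first term of $g$ equals $\pi u_xw_y\le0$.

For the second term, note that $\int P_y(x-s)(\mu_t-\nu_t)(ds)=w_x=0$. We may therefore replace the integrand by
$$
k(s)=P_y(x-s)\big(b(s)-b(x)\big).
$$
The bound $|sP_y'(s)|\le2P_y(s)$ gives $|k'(s)|\le3LP_y(x-s)$. We integrate by parts, and use $\int k'\,ds=0$ and $M(t)-D_t\ge0$:
\begin{align*}
\int k\,d(\mu_t-\nu_t)&=\int k'(s)\big(M(t)-D_t(s)\big)\,ds\\
&\le3L\int P_y(x-s)\big(M(t)-D_t(s)\big)\,ds=3L\big(M(t)-M_y(t)\big).
\end{align*}
This proves (\ref{atmax}).

\medskip
{\bf (4)} {\it Conclusion.} Fix $y$ and let
$$
m(t)=\max\{\eta,M_y(t)\}=\max\Big\{\eta,\ \max_{|x|\le R}w(t,x,y)\Big\}.
$$
Then $m(0)=\eta$, and $m$ is absolutely continuous by (\ref{loc}). Let $t\in(0,T)$ be a Lebesgue point of $a$ at which $m$ is differentiable. If $m(t)=\eta$, then $t$ is a minimum point of $m$ and $m'(t)=0$. Otherwise $m(t)=M_y(t)=w(t,x,y)$ for some $|x|\le R$, and
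$$
m(t)-m(t-h)\le w(t,x,y)-w(t-h,x,y).
$$
By (\ref{loc}), this gives $m'(t)\le g(t,x,y)+ya(t)$. In both cases, by (\ref{atmax}), $m'(t)\le\frac32L(M(t)-M_y(t))+ya(t)$. Hence
$$
M_y(t)\le\eta+\frac32L\int_0^T(M-M_y)\,d\tau+y\int_0^Ta\,d\tau .
$$
Let $y\downarrow0$. Bounded convergence gives $M(t)\le\eta$, and $\eta>M(0)$ was arbitrary. \hfill$\square$

\subsection{Proof of Theorem \ref{T2} (ii) and (iii)}\label{sec:contr}

Proposition \ref{key}, applied to $(\mu,\nu)$ and to $(\nu,\mu)$, gives (\ref{Kol}) and hence uniqueness. Every $\mu_0$ is a limit of empirical measures of points of $\Delta_N$, so part (i) gives existence. A relatively compact sequence with only one limit point converges, which proves (iii).

It remains to prove (\ref{Wp}). We use the well-known monotonicity of the repulsion between ordered particles; see for instance \cite{CL,GLM}. Write $\|x\|_p^p=\frac1N\sum_i|x_i|^p$. Let $\lambda$ and $\tilde\lambda$ solve (\ref{SDE}) with $\beta=\infty$, and put $d=\lambda-\tilde\lambda$ and $\psi(s)=|s|^{p-1}{\rm sgn}\,s$. Then
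\begin{align*}
\frac1p\frac d{dt}\|d\|_p^p={}&\frac1{N^2}\sum_{i<j}\big(\psi(d_j)-\psi(d_i)\big)\Big(\frac1{\lambda^j-\lambda^i}-\frac1{\tilde\lambda^j-\tilde\lambda^i}\Big)\\
&-\frac1{2N}\sum_i\psi(d_i)\big(V'(\lambda^i)-V'(\tilde\lambda^i)\big).
\end{align*}
Each term of the first sum is nonpositive, because $\psi$ is increasing and $d_j-d_i=(\lambda^j-\lambda^i)-(\tilde\lambda^j-\tilde\lambda^i)$. The second line is at most $-\frac K2\|d\|_p^p$. Therefore
\begin{equation}\label{disc}
\|\lambda(t)-\tilde\lambda(t)\|_p\le e^{-Kt/2}\|\lambda(0)-\tilde\lambda(0)\|_p .
\end{equation}

To choose initial data, take an i.i.d.\ sequence of uniform variables on $(0,1)$, and let $\xi_1<\dots<\xi_N$ be its first $N$ terms in increasing order. For a measure $\mu$ with quantile function $X$, define $x^\mu\in\Delta_N$ by $x_i^\mu=X(\xi_i)$ if $\mu$ has no atoms, and by $x_i^\mu=X(\xi_i)+i/N^2$ otherwise. Recall that $W_p(\mu,\nu)$ is the $L^p(0,1)$ distance between the quantile functions, and that $W_p$ is weakly lower semicontinuous \cite{Vi}. By the strong law of large numbers, almost surely the empirical measure of $x^\mu$ tends to $\mu$, and $\|x^\mu-x^\nu\|_p\to W_p(\mu,\nu)$.

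Start $\lambda$ at $x^{\mu_0}$ and $\tilde\lambda$ at $x^{\nu_0}$. By (iii), their empirical measures at time $t$ tend to $\mu_t$ and $\nu_t$. Lower semicontinuity turns (\ref{disc}) into (\ref{Wp}). \hfill$\square$

\section{Longtime behaviour}

In this section we assume (\ref{grow}). Since $|x-y|^2\le(1+x^2)(1+y^2)$, we have $\Sigma_V(\mu)=\iint\kappa\,d\mu\,d\mu$ with
$$
\kappa(x,y)=\tfrac12\big(V(x)+V(y)\big)-\log|x-y|\ge\frac{\delta}{2(1+\delta)}\big(V(x)+V(y)\big)\ge0 .
$$
Thus $\Sigma_V$ is lower semicontinuous and its sublevel sets are compact. If $\Sigma_V(\mu)<\infty$, then $\mu$ has no atoms, and both $V$ and $\log|x-y|$ are integrable.

\subsection{Decay of the free entropy}

The two estimates below are standard for convex gradient flows \cite{AGS}. We need them only in $\R^N$.

\begin{lemma}\label{decay}
If $V''\ge K$, then $\Sigma_V(\mu_t|\mu_V)\le e^{-Kt}\Sigma_V(\mu_0|\mu_V)$. If $V$ is convex, then $t\,\Sigma_V(\mu_t|\mu_V)\le W_2^2(\mu_0,\mu_V)$ for $t>0$.
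\end{lemma}

\noindent{\it Proof.} Give $\R^N$ the norm $\|\cdot\|_2$ and its inner product $(\cdot,\cdot)$. For $\beta=\infty$, equation (\ref{SDE}) reads $\dot\lambda=-\frac12\nabla\Sigma_N(\lambda)$, where
$$
\Sigma_N(x)=\frac1N\sum_iV(x_i)-\frac1{N^2}\sum_{i\ne j}\log|x_i-x_j| .
$$
The function $\Sigma_N-\frac K2\|\cdot\|_2^2$ is convex on $\Delta_N$. So for $x\in\Delta_N$, the quantity $h(t)=\Sigma_N(\lambda(t))-\Sigma_N(x)$ satisfies
$$
h'=-2\|\dot\lambda\|_2^2,\qquad h\le-2(\dot\lambda,\lambda-x)-\tfrac K2\|\lambda-x\|_2^2 .
$$
This has three consequences.
\begin{itemize}
\item For every $K$, we have $h(t)\le h(0)$.
\item For $K>0$, we have $h\le\frac2K\|\dot\lambda\|_2^2=-h'/K$, so $h(t)\le e^{-Kt}h(0)$.
\item For $K=0$, we have $h\le-\frac d{dt}\|\lambda-x\|_2^2$, so $t\,h(t)\le\int_0^th\le\|\lambda(0)-x\|_2^2$.
\end{itemize}

Take $\lambda(0)=x^{\mu_0}$ and $x=x^{\mu_V}$ as in Section \ref{sec:contr}, and let $N\to\infty$. For every $n$,
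$$
\Sigma_N(\lambda(t))\ge\iint(\kappa\wedge n)\,dL_N(t)\,dL_N(t)-n/N,
$$
so Theorem \ref{T2} gives $\liminf\Sigma_N(\lambda(t))\ge\Sigma_V(\mu_t)$. On the other hand, $\Sigma_N(x^\mu)\to\Sigma_V(\mu)$ almost surely whenever $\Sigma_V(\mu)<\infty$. This follows from Hoeffding's strong law \cite[Section 5.4]{Se}: the average of an integrable symmetric kernel over distinct pairs from an i.i.d.\ sample converges almost surely to its mean. The three inequalities therefore pass to the limit. They give the first claim for $K\le0$, the first claim for $K>0$, and the second claim, respectively. \hfill$\square$

\subsection{A transport inequality}

The next inequality is due to Ledoux and Popescu \cite{LP}. We include a short proof which, like theirs, uses convexity along the monotone coupling.

\begin{lemma}\label{Tal}
Under the assumptions of Theorem \ref{T3} (iii), there is $c>0$ such that $c\,W_2^2(\mu,\mu_V)\le\Sigma_V(\mu|\mu_V)$ for all $\mu\in\PP(\R)$.
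\end{lemma}

\noindent{\it Proof.} Assume that $\Sigma_V(\mu)<\infty$. Let $X$ and $Y$ be the quantile functions of $\mu$ and $\mu_V$, let $Z=X-Y$, and let $\sigma$ be the law of $(X+Y)/2$. For $\alpha\ne\alpha'$ in $(0,1)$, put
$$
J(\alpha)=\big[V(X)+V(Y)-2V(\tfrac{X+Y}2)\big](\alpha),\qquad
q=\frac{Z(\alpha)-Z(\alpha')}{(X+Y)(\alpha)-(X+Y)(\alpha')} .
$$
Since $X$ and $Y$ are strictly increasing, $|q|<1$. Since $\Sigma_V(\sigma)\ge\Sigma_V(\mu_V)$,
\begin{align}
\Sigma_V(\mu|\mu_V)&\ge\Sigma_V(\mu)+\Sigma_V(\mu_V)-2\Sigma_V(\sigma)\nonumber\\
&=\int J-\iint\log(1-q^2)\ \ge\ \int J+\iint q^2 .\label{mid}
\end{align}

Let the interval $S$ be the support of $\mu_V$, and let $\bar x$ be its mean. Differentiating $\Sigma_V$ along dilations of $\mu_V$ about $\bar x$ gives $\int(x-\bar x)V'\,d\mu_V=1$. So $V'$ is not constant on $S$, and $V''>0$ on some compact interval $I\subset S$ with $\mu_V(I)>0$. By Taylor's formula, $J=Z^2j(X,Y)$, where
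$$
j(x,y)=\int_0^1\min(s,1-s)\,V''\big(y+s(x-y)\big)\,ds .
$$
The function $j$ is continuous, and it is positive for $y\in I$. Choose $R$ so large that $S\subset[-R,R]$ and $j\ge K/8$ for $y\in S$, $|x|\ge R$. Then for some constant $C$ we have $Z^2\le CJ$ wherever $Y\in I$ or $|X|\ge R$.

If $|X(\alpha)|<R$, the denominator of $q$ is at most $4R+|Z(\alpha')|$ in absolute value. It follows that $|Z(\alpha)|\le2|Z(\alpha')|+4R|q|$. So whenever $Y(\alpha')\in I$, and whatever the value of $X(\alpha)$,
$$
Z(\alpha)^2\le CJ(\alpha)+8CJ(\alpha')+32R^2q^2 .
$$
Integrate over $\alpha\in(0,1)$ and $\alpha'\in Y^{-1}(I)$. The left side becomes $\mu_V(I)W_2^2(\mu,\mu_V)$, and the right side is bounded by a multiple of (\ref{mid}). \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

(ii) The entropy bound is part of Lemma \ref{decay}. Applied with $\mu_0=\mu_V$, it shows that $\mu_V$ is a stationary solution, because the minimizer is unique. The bound on $W_2$ is then a case of (\ref{Wp}).

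\medskip
(i) By Lemma \ref{decay}, $\Sigma_V(\mu_t|\mu_V)\to0$. The sublevel sets of $\Sigma_V$ are compact and its minimizer is unique, so $\mu_t\to\mu_V$ weakly. If $\mu_0$ has compact support, then (\ref{Wp}) with $p=4$ and $\nu_t=\mu_V$ bounds the fourth moments of $\mu_t$. The convergence therefore holds in $W_2$. A general $\mu_0$ with finite second moment is a $W_2$-limit of compactly supported measures, and (\ref{Wp}) with $p=2$ and $K=0$ extends the conclusion to it.

\medskip
(iii) Let $\tau=e/c$, with $c$ as in Lemma \ref{Tal}. By Lemmas \ref{Tal} and \ref{decay}, for every $s\ge0$,
$$
W_2^2(\mu_{s+\tau},\mu_V)\le c^{-1}\Sigma_V(\mu_{s+\tau}|\mu_V)\le e^{-1}W_2^2(\mu_s,\mu_V).
$$
By (ii), $W_2(\mu_t,\mu_V)$ is nonincreasing in $t$. Iterating, and using Lemma \ref{Tal} once more,
$$
W_2^2(\mu_t,\mu_V)\le e^{1-t/\tau}W_2^2(\mu_0,\mu_V)\le\tau e^{-t/\tau}\,\Sigma_V(\mu_0|\mu_V).
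$$
This is the claim with $C=1/\tau$. \hfill$\square$

\end{document}
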